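\documentclass{amsart}
\usepackage{times}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\Bb}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Tc}{\mathcal T}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sharp thresholds for norm inflation]{Sharp thresholds for norm inflation in the generalized magneto-hydrodynamic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the three-dimensional magneto-hydrodynamic system with dissipation exponents $\al_1,\al_2\ge1$, we find all the spaces $B^{-\theta_1}_{\infty,q_1}\times B^{-\theta_2}_{\infty,q_2}$ in which small data can produce, in a short time, a magnetic field that is large in every Besov norm. This happens exactly when, for at least one $i$, either $\theta_i>\al_i$, or $\theta_i=\al_i$ and $q_i>2$. The inflation takes place near every smooth datum with nonzero magnetic field, and only one of the two fields has to be perturbed. For $\al_1=\al_2=\al\in[3/4,1)$ we construct an inverse cascade which shows that the exact condition is $\max\{\theta_1,\theta_2\}>2\al-1$.

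\bigskip

CLASSIFICATION CODE: 35Q35, 76D03, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the incompressible magneto-hydrodynamic (MHD) system with fractional dissipation,
\begin{equation}\label{MHD}
\begin{split}
&u_t+(u\cdot\n)u-(b\cdot\n)b+\n p=-\nu(-\Delta)^{\al_1}u,\\
&b_t+(u\cdot\n)b-(b\cdot\n)u=-\mu(-\Delta)^{\al_2}b,\\
&\n\cdot u=\n\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{split}
\end{equation}
on $\T^3=(\R/2\pi\Z)^3$. The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $p$, and $\nu,\mu,\al_1,\al_2$ are positive constants. Initial data and their perturbations are always divergence free with zero mean. The classical system is the case $\al_1=\al_2=1$.

If $\al_1=\al_2=\al$, the equations are preserved by the scaling
\[
(u,b)(x,t)\mapsto\lambda^{2\al-1}(u,b)(\lambda x,\lambda^{2\al}t),
\]
for which $B^{1-2\al}_{\infty,\infty}$ is the largest critical space.

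Much is known for the Navier-Stokes system, obtained by setting $b=0$. Small data generate global solutions in $BMO^{-1}$ when $\al_1=1$, by Koch and Tataru \cite{KT}, and in $\dot B^{1-2\al_1}_{\infty,\infty}$ when $1/2<\al_1<1$, by Yu and Zhai \cite{YZ}. For $\al_1=1$, Bourgain and Pavlovi\'c \cite{BP} discovered norm inflation in $\dot B^{-1}_{\infty,\infty}$. Ill-posedness in $\dot B^{-1}_{\infty,q}$ was then proved by Yoneda \cite{Yo} for $q>2$ and by B.~Wang \cite{WB} for $q\le2$. Cheskidov and Dai \cite{CD1} obtained inflation of all negative Besov norms from data small in $B^{-\al_1}_{\infty,q}$, for $\al_1\ge1$ and $q>2$. More recently, Luo \cite{Luo} treated supercritical spaces, Tang and Xiong \cite{TX} treated spaces of positive regularity for $\al_1<1$, and Palasek \cite{Pa} found arbitrarily large growth from data bounded in $BMO^{-1}$.

Our aim is to decide exactly which data can inflate the magnetic field. Let
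\[
X=B^{-\theta_1}_{\infty,q_1}\times B^{-\theta_2}_{\infty,q_2},\qquad \theta_i\in\R,\quad 1\le q_i\le\infty .
\]
We call $X$ an \emph{inflation space} if there are times $T_k\to0$ and smooth solutions $(u^k,b^k)$ of \eqref{MHD} on $[0,T_k]$ such that
\[
\|(u^k(0),b^k(0))\|_X\to0,\qquad \|b^k(T_k)\|_{B^{-s}_{\infty,\infty}}\to\infty\quad\text{for every } s>0 .
\]
This is the form of inflation studied by Cheskidov and Dai in \cite{CD2}. It is stronger than inflation in the norm of $X$ itself, and the necessity statements below refer to this form only.

\begin{Theorem}\label{thm:main}
Let $\al_1,\al_2\ge1$. Then $X$ is an inflation space if and only if, for at least one $i\in\{1,2\}$,
\begin{equation}\label{cond}
\theta_i>\al_i,\qquad\text{or}\qquad \theta_i=\al_i\ \text{ and }\ q_i>2 .
\end{equation}
This condition remains sufficient for all $\al_1,\al_2>0$, and the inflating solutions can be chosen smooth for all time.
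\end{Theorem}

Condition \eqref{cond} places no restriction on the other field. In fact the other field need not be perturbed at all, and the base point is arbitrary.

\begin{Theorem}\label{thm:every}
Let $\al_1,\al_2\ge1$ and let $(u_0,b_0)$ be smooth with $b_0\ne0$. There is $n\in\Z^3\setminus\{0\}$ with the following property. Given $i\in\{1,2\}$, $q>2$ and $\delta>0$, there are a time $0<T<\delta$ and a trigonometric polynomial $\phi$ with $\|\phi\|_{B^{-\al_i}_{\infty,q}}<\delta$ such that the solution with data
\begin{equation}\label{pert}
(u_0+\phi,b_0)\ \text{ if } i=1,\qquad (u_0,b_0+\phi)\ \text{ if } i=2,
\end{equation}
is smooth on $[0,T]$ and satisfies $|\hat b(n,T)|>1/\delta$. For
\begin{equation}\label{seed}
(u_0,b_0)=(0,\epsilon\cos(x_1)e_2),\qquad 0<\epsilon\le1,
\end{equation}
this holds for all $\al_1,\al_2>0$ with $n=(1,1,0)$, and the solution is smooth for all time.
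\end{Theorem}

For exponents below one, the threshold in \eqref{cond} is no longer the right one. In the following range it is replaced by the scaling threshold.

\begin{Theorem}\label{thm:hypo}
Let $\al_1=\al_2=\al\in[3/4,1)$. Then $X$ is an inflation space if and only if $\max\{\theta_1,\theta_2\}>2\al-1$.

More generally, let $1/2<\al<1$, $\theta>\max\{2\al-1,2-2\al\}$, $i\in\{1,2\}$ and $\delta>0$. There are $0<T<\delta$ and a trigonometric polynomial $\phi$ with $\|\phi\|_{B^{-\theta}_{\infty,1}}<\delta$ such that the solution with data \eqref{pert}, \eqref{seed} is smooth on $[0,T]$ and satisfies $|\hat b((0,1,0),T)|>1/\delta$.
\end{Theorem}

The proof also shows that the regularity index in the theorem of Yu and Zhai cannot be lowered on the torus, even if an arbitrary loss of derivatives is allowed in the estimate of the solution.

\begin{Corollary}\label{cor}
Let $3/4\le\al_1<1$, $\theta>2\al_1-1$ and $\delta>0$. The generalized Navier-Stokes system has a smooth periodic solution on some $[0,T]$, $T<\delta$, with
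\[
\|u(0)\|_{B^{-\theta}_{\infty,1}}<\delta,\qquad |\hat u((1,1,0),T)|>1/\delta .
\]
\end{Corollary}

Norm inflation for the classical MHD system in $\dot B^{-1}_{\infty,\infty}\times\dot B^{-1}_{\infty,\infty}$ is due to Dai, Qing and Schonbek \cite{DQS}. The closest result to ours is \cite[Theorem 1.1]{CD2}. It states that $X$ is an inflation space when $\al_i\ge1$, $q_i=\infty$, $\theta_i>0$ and $\theta_1+\theta_2=2\al_2$. Theorem \ref{thm:main} replaces this segment by the union of two half-planes. For the classical system with $q_i=\infty$, for instance, the exact condition is $\max\{\theta_1,\theta_2\}\ge1$. When $\al_1\le\al_2$ the segment lies in our region. When $\al_1>\al_2$, its points with $\al_2<\theta_1<\al_1$ violate \eqref{cond} for both $i$, so they have to be removed from the statement in the arXiv version of \cite{CD2}. The discrepancy arises because the first magnetic iterate there evolves $u_0$ by the magnetic semigroup.

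Later work on MHD includes the inflation in $H^s\times H^s$, $0<s<1/2$, of Wan, Ye and Yin \cite{WYY}, and the results for the non-resistive system in \cite{CNY,BGG,WY}. In particular, Y.~Wang \cite{WY} stretches a fixed magnetic profile by a high frequency velocity. These results measure the growth in the norm of the data, whereas here a fixed Fourier coefficient becomes large.

Our method differs from that of \cite{DQS,CD2} in that the low magnetic mode is not produced by a high-high interaction of $u$ with $b$. We first use the lacunary data of \cite{BP,CD1,CD2}, placed in one field only, to create a large shear flow. The shear then stretches the magnetic field already present; this is the $\Omega$-effect of dynamo theory \cite{Mo}. Inflation at general data was studied for dispersive equations, see \cite{Oh}. For Theorem \ref{thm:hypo} one interaction is not enough, and a wave is carried down through many scales by a chain of shears. Iterated inverse cascades were developed in \cite{CP,Pa}, and for MHD see \cite{Dai}. Our shears have Reynolds numbers that are powers of the ratio between consecutive scales. To control them we adapt the idea of a shrinking radius of analyticity in the slow variable from \cite{CGP}. We do not obtain the exact threshold when $\al_1=\al_2<3/4$, or when $\al_1\neq\al_2$ and one of the exponents is less than one.

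Section \ref{sec:pre} fixes notation and contains the bilinear estimates. Section \ref{sec:int} describes the effect of plane waves on a solution. Theorems \ref{thm:main} and \ref{thm:every} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:hypo} and Corollary \ref{cor} in Section \ref{sec:hypo}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
The symbols $\lesssim$ and $\sim$ stand for inequality and comparability up to constants that depend only on fixed parameters. We write $\hat f(\xi)$ for Fourier coefficients and $\|f\|_\A=\sum_\xi|\hat f(\xi)|$. This is an algebra norm which dominates $\|f\|_\infty$. Set
\[
\nu_1=\nu,\qquad\nu_2=\mu,\qquad S_i(t)=e^{-\nu_it(-\Delta)^{\al_i}} .
\]
For a pair $z=(u,b)$ we put $Sz=(S_1u,S_2b)$, and the norm of $z$ is the sum of the norms of $u$ and $b$. Finally, $\iota_1f=(f,0)$ and $\iota_2f=(0,f)$.

\subsection{Besov spaces}
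With the Littlewood-Paley projections $\Delta_j$, let
\[
\|f\|_{B^{-s}_{\infty,q}}=\big\|(2^{-sj}\|\Delta_jf\|_\infty)_j\big\|_{\ell^q}.
\]
For periodic functions of zero mean, homogeneous and non-homogeneous spaces coincide. We have $B^{-s}_{\infty,\infty}\subset B^{-s'}_{\infty,1}$ for $s'>s$, and
\begin{equation}\label{mode}
\|f\|_{B^{-s}_{\infty,\infty}}\gtrsim|n|^{-s}|\hat f(n)|,\qquad n\ne0.
\end{equation}
We use the standard bound
\begin{equation}\label{heat}
\|S_i(t)\Delta_jf\|_\infty\lesssim e^{-ct2^{2\al_ij}}\|\Delta_jf\|_\infty .
\end{equation}
If $\al>0$, $c_j\ge0$ and $G(t)=\sum_jc_j2^{\al j}e^{-ct2^{2\al j}}$, then
\begin{equation}\label{lac}
G(t)\lesssim t^{-1/2}\sup_jc_j,\qquad
\int_0^\infty G^2\,dt\lesssim\sum_{j,l}c_jc_l2^{-\al|j-l|}\lesssim\sum_jc_j^2 .
\end{equation}

\subsection{Bilinear operator}
Let $\Pp$ be the Leray projection. For divergence free $f$ and $g$ define
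\[
\Bb_i(f,g)(t)=\int_0^tS_i(t-\tau)\Pp\,(f\cdot\n)g(\tau)\,d\tau .
\]
Regard periodic functions as functions on $\R^3$, and let $H_t$ be the kernel of $S_i(t)\Pp\,\mathrm{div}$ on $\R^3$. Integration by parts in frequency gives
$|\Delta_jH_t(x)|\lesssim2^{4j}(1+2^j|x|)^{-5}e^{-ct2^{2\al_ij}}$.
From this bound and its sum over $j\in\Z$ we get
\begin{equation}\label{ker}
|\Delta_jH_t(x)|\lesssim(2^{-j}+|x|)^{-4},\qquad |H_t(x)|\lesssim(t^{\frac1{2\al_i}}+|x|)^{-4}.
\end{equation}
Consequently
\begin{equation}\label{bil}
\|\Bb_i(f,g)(t)\|_Y\lesssim\int_0^t(t-\tau)^{-\frac1{2\al_i}}\|f(\tau)\|_Y\|g(\tau)\|_Y\,d\tau
\end{equation}
for $Y=L^\infty$. For $Y=\A$ the same estimate follows directly from the size of the symbol.

The endpoint $q_i=2$ requires the Koch-Tataru norm
\[
\|f\|_{\K_T}=\sup_{0<t\le T}\bigg[t^{\frac12}\|f(t)\|_\infty+\sup_x\Big(t^{-\frac32}\int_0^t\!\!\int_{|y-x|<\sqrt t}|f|^2\,dy\,d\tau\Big)^{\frac12}\bigg].
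\]
We use this same norm for all exponents $\al_i\geq1$. Clearly
\begin{equation}\label{KL2}
\|f\|_{\K_T}\lesssim\sup_{0<t\le T}t^{\frac12}\|f(t)\|_\infty+\|f\|_{L^2(0,T;L^\infty)} .
\end{equation}

\begin{Lemma}\label{le:KT}
Let $\al_i\ge1$. Uniformly for $0<T\le1$,
\[
\|\Bb_i(f,g)\|_{\K_T}+\sup_{0<t\le T}\|\Bb_i(f,g)(t)\|_{B^{-1}_{\infty,\infty}}\lesssim\|f\|_{\K_T}\|g\|_{\K_T}.
\]
\end{Lemma}

\begin{proof}
Assume $\|f\|_{\K_T}=\|g\|_{\K_T}=1$. On a cube of side $\sqrt t$, the integral of $|f||g|$ up to time $t$ is at most the volume of the cube. Tiling $\R^3$ by such cubes gives
\begin{equation}\label{tile}
\int_0^t\!\!\int_{\R^3}\frac{|f||g|(y,\tau)}{(\lambda+|x-y|)^{4}}\,dy\,d\tau\lesssim\int_{\R^3}\frac{dy}{(\lambda+|y|)^4}\lesssim\lambda^{-1},\qquad\lambda\ge\sqrt t .
\end{equation}
For $\tau<t/2$ we use \eqref{ker} and \eqref{tile} with $\lambda=t^{1/(2\al_i)}\ge\sqrt t$. For $\tau>t/2$ we use $|f||g|\le2/t$ and $\|H_{t-\tau}\|_{L^1}\lesssim(t-\tau)^{-1/(2\al_i)}$. The result is
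\begin{equation}\label{Binf}
\|\Bb_i(f,g)(t)\|_\infty\lesssim t^{-\frac1{2\al_i}} .
\end{equation}
If $\al_i>1$, the bound in $\K_T$ now follows from \eqref{KL2}. If $\al_i=1$, the boundedness of $\Bb_i:\K_T\times\K_T\to\K_T$, uniformly in $T$, is the bilinear estimate of Koch and Tataru \cite{KT}. (The coefficient $\nu_i$ is removed by rescaling time, which yields an equivalent norm.)

It remains to show that $\|\Delta_j\Bb_i(f,g)(t)\|_\infty\lesssim2^j$. For $2^{-j}\ge\sqrt t$ this follows from \eqref{ker} and \eqref{tile}. For the other $j$ it follows from \eqref{Binf}.
\end{proof}

\section{Interactions of plane waves}\label{sec:int}

\subsection{Mild solutions}
For $z=(u,b)$ and $z'=(u',b')$ put
\[
Q(z,z')=\big(\Pp[(b\cdot\n)b'-(u\cdot\n)u'],\ \Pp[(b\cdot\n)u'-(u\cdot\n)b']\big)
\]
and $\Bb(z,z')(t)=\int_0^tS(t-\tau)Q(z,z')\,d\tau$. Since $(b\cdot\n)u-(u\cdot\n)b$ has zero divergence, \eqref{MHD} takes the form
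\begin{equation}\label{mild}
z=Sz_0+\Bb(z,z).
\end{equation}
We use two standard facts. By the energy method, smooth data generate a unique local smooth solution, which continues while its $H^3$ norm is bounded. If $\al_1,\al_2>1/2$, it continues while its $L^\infty$ norm is bounded. The latter follows from \eqref{ker}, the inequality $\|z\otimes z\|_{C^k}\lesssim\|z\|_\infty\|z\|_{C^k}$ and the singular Gronwall lemma.

\subsection{An invariant class of waves}\label{sec:class}
Let $\zeta,\eta\in\Z^3\setminus\{0\}$ and $v\in\R^3$ be mutually orthogonal, with $|\eta|=|v|=1$. Denote by $\Tc$ the space of fields
\[
F=U(\zeta\cdot x)\,\eta+\re\big(f(\zeta\cdot x)e^{\ii\eta\cdot x}\big)v,
\]
where $U,f$ are smooth and $2\pi$-periodic, and $U$ is real with zero mean. These fields are divergence free, and $S_i(t)$ preserves $\Tc$. For $F,G\in\Tc$,
\begin{equation}\label{noloss}
(F\cdot\n)G=(F\cdot\eta)(\eta\cdot\n)G\in\Tc,\qquad\|(F\cdot\n)G\|_\A\le\|F\|_\A\|G\|_\A .
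\end{equation}
Let $u,b\in\Tc$ have profiles $(U_1,f_1)$ and $(U_2,f_2)$. Then \eqref{MHD} says that $U_1,U_2$ evolve by pure diffusion and that
\begin{align*}
\partial_tf_1+\nu(1-|\zeta|^2\partial^2)^{\al_1}f_1&=\ii(U_2f_2-U_1f_1),\\
\partial_tf_2+\mu(1-|\zeta|^2\partial^2)^{\al_2}f_2&=\ii(U_2f_1-U_1f_2).
\end{align*}
This is a linear system with smooth potentials. Hence, for all $\al_1,\al_2>0$, data in $\Tc\times\Tc$ generate global smooth solutions with values in $\Tc\times\Tc$.

\subsection{Stretching by a large plane wave}\label{sec:stretch}
Let $z_0=(u_0,b_0)$ be smooth with $b_0\ne0$. Choose $m\in\Z^3$ and $\eta\in\{e_1,e_2,e_3\}$ with $\eta\cdot\hat b_0(m)\ne0$. Since $m\ne0$ and $m\cdot\hat b_0(m)=0$, the vector $m$ is not parallel to $\eta$. Define
\[
\zeta=m-(m\cdot\eta)\eta,\qquad v=\frac{\zeta\times\eta}{|\zeta|},\qquad w=\sin(\eta\cdot x)\,v .
\]
There is $n\in m+\Z\eta$ such that
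\[
c_0:=\tfrac12\,\eta\cdot\big(\hat b_0(n-\eta)+\hat b_0(n+\eta)\big)\ne0 .
\]
Indeed, otherwise $|\eta\cdot\hat b_0(m+2l\eta)|$ would be a nonzero constant independent of $l\in\Z$. Note that $n\ne0$ and $n\cdot v=0$. For the datum \eqref{seed} we take $m=\zeta=e_1$, $\eta=e_2$ and $n=(1,1,0)$; then $z_0\in\Tc\times\Tc$.

\begin{Lemma}\label{le:stretch}
Let $\al_1,\al_2>0$ and fix $L>0$. For large $R$, the solution with data $(u_0+Rw,b_0)$ is smooth on $[0,L/R]$, and
\[
\lim_{R\to\infty}v\cdot\hat b(n,L/R)=v\cdot\hat b_0(n)+c_0L .
\]
\end{Lemma}

\begin{proof}
Let $U=Re^{-\nu t}w$, so that $(U,0)$ solves \eqref{MHD}. With $u=U+y$ we have
\begin{align*}
y_t+((U+y)\cdot\n)y+(y\cdot\n)U-(b\cdot\n)b+\n p&=-\nu(-\Delta)^{\al_1}y,\\
b_t+((U+y)\cdot\n)b-(b\cdot\n)U-(b\cdot\n)y&=-\mu(-\Delta)^{\al_2}b.
\end{align*}
Let $E^2=\|y\|_{H^3}^2+\|b\|_{H^3}^2$. In the energy estimate the dissipation has a good sign, and the terms with four derivatives on $y$ or $b$ cancel. Hence $E'\le C(R+E)E$. As long as $E\le R$ and $t\le L/R$, this gives $E\le E(0)e^{2CL}$. Since $E(0)$ is independent of $R$, the last bound holds on all of $[0,L/R]$ when $R$ is large.

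Fix $\xi\in\Z^3$ with $\xi\cdot v=0$. The coefficient of $(U\cdot\n)b$ at $\xi$ vanishes, because $v\cdot(\xi\pm\eta)=0$. Therefore
\[
\partial_t\hat b(\xi)=\tfrac R2e^{-\nu t}\,\big[\eta\cdot\big(\hat b(\xi-\eta)+\hat b(\xi+\eta)\big)\big]v+O(1)
\]
on $[0,L/R]$, with $O(1)$ independent of $R$. The $\eta$ component of this equation gives $\eta\cdot\hat b(n\pm\eta,t)=\eta\cdot\hat b_0(n\pm\eta)+O(1/R)$. Its $v$ component at $\xi=n$ then reads $\partial_t(v\cdot\hat b(n))=c_0R+O(1)$, and we integrate over $[0,L/R]$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We keep the notation of Subsection \ref{sec:stretch} and fix $i\in\{1,2\}$ and $R>0$. The task is to imitate the large shear $Rw$ by a small perturbation of the $i$-th field. Until Subsection \ref{sec:small}, constants may depend on $z_0$ and $R$, but not on the large integer $r$.

\subsection{Initial data}
Following \cite{BP,CD2}, let $k_j=2^j\zeta$, $k_j'=k_j+\eta$, and
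\[
\phi_r=r^{-\frac12}\sum_{j=r+1}^{2r}|k_j|^{\al_i}\big(\cos(k_j\cdot x)\,\eta+\rho\cos(k_j'\cdot x)\,v\big),\qquad\rho=(-1)^{i+1}4\nu_iR .
\]
Then $\phi_r\in\Tc$. A dyadic block meets a bounded number of these waves, so
\begin{equation}\label{phi}
\|\phi_r\|_{B^{-\al_i}_{\infty,q}}\lesssim r^{\frac1q-\frac12}.
\end{equation}
Put $\Phi=S\iota_i\phi_r$. By \eqref{lac}, and since all frequencies of $\phi_r$ exceed $2^r$,
\begin{equation}\label{Phi}
\|\Phi(t)\|_\A\lesssim(rt)^{-\frac12},\qquad\int_0^\infty\|\Phi\|_\A^2\,dt\lesssim1,\qquad\lim_{r\to\infty}\int_{t_0}^\infty\|\Phi\|_\A^2\,dt=0
\end{equation}
for every $t_0>0$.

\subsection{Analysis of the first iterate}

\begin{Lemma}\label{le:first}
Let $\al_1,\al_2>0$ and $G_r=\Bb(\Phi,\Phi)-S(Rw,0)$. Then
\[
\lim_{r\to\infty}\ \sup_{0<t\le1}t^{\frac14}\|G_r(t)\|_\A=0 .
\]
\end{Lemma}

\begin{proof}
By \eqref{noloss}, the second component of $Q(\Phi,\Phi)$ is zero and the first one equals
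\[
\frac{2\nu_iR}{r}\sum_{j,l}|k_j|^{\al_i}|k_l|^{\al_i}e^{-\nu_i(|k_j|^{2\al_i}+|k_l'|^{2\al_i})t}\sum_\pm\sin((k_l'\pm k_j)\cdot x)\,v .
\]
Write this as $h_r(t)w+E_r$, where $h_rw$ collects the terms with $j=l$ and the minus sign. All frequencies of $E_r$ exceed $2^r$. Moreover $h_r\geq0$, and $h_r+\|E_r\|_\A\le\|\Phi\|_\A^2$ by \eqref{noloss}. Thus $\|G_r(t)\|_\A\lesssim1$, and it suffices to prove that $G_r\to0$ in $\A$ uniformly on each interval $[t_0,1]$, $t_0>0$.

We have
\[
\int_0^\infty h_r\,dt=\frac{2R}r\sum_{j=r+1}^{2r}\frac{|k_j|^{2\al_i}}{|k_j|^{2\al_i}+|k_j'|^{2\al_i}}\to R,
\]
and the mass of $h_r$ concentrates at $t=0$ by \eqref{Phi}. Hence $\int_0^te^{-\nu(t-\tau)}h_r\,d\tau\to Re^{-\nu t}$ uniformly on $[t_0,1]$. On the same interval,
\[
\Big\|\int_0^tS_1(t-\tau)E_r\,d\tau\Big\|_\A\lesssim e^{-\nu2^{2\al_1r}t_0/2}+\int_{t_0/2}^\infty\|\Phi\|_\A^2\,d\tau\to0 .\qedhere
\]
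\end{proof}

\subsection{Analysis of the remainder}

\begin{Lemma}\label{le:rem}
Assume that $\al_1,\al_2\ge1$ or that $z_0\in\Tc\times\Tc$. Suppose that the solution $\bar z$ with data $z_0+(Rw,0)$ is smooth on $[0,T]$, where $0<T\le1$. Then, for large $r$, the solution $z_r$ with data $z_0+\iota_i\phi_r$ is smooth on $[0,T]$, and $\|z_r(T)-\bar z(T)\|_\A\to0$.
\end{Lemma}

\begin{proof}
By \eqref{mild}, the remainder $y=z_r-\Phi-\bar z$ satisfies
\[
y=G_r+\Bb(\Phi,\bar z+y)+\Bb(\bar z+y,\Phi)+\Bb(\bar z,y)+\Bb(y,\bar z)+\Bb(y,y).
\]
For $t\le1$ each bilinear term obeys
\[
\|\Bb(F,F')(t)\|_\A\lesssim\int_0^t(t-\tau)^{-\frac12}\|F\|_\A\|F'\|_\A\,d\tau ,
\]
by \eqref{bil} under the first assumption and by \eqref{noloss} under the second. For $K\ge1$ and $t\le T$ within the lifespan of $z_r$, set
\[
Y(t)=\sup_{0<\tau\le t}e^{-K\tau}\tau^{\frac14}\|y(\tau)\|_\A .
\]
We have $t^{1/4}\int_0^t(t-\tau)^{-1/2}\tau^{-3/4}d\tau\lesssim1$ and $\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau=\pi$. Also, since $e^{-x}\le x^{-1/4}$,
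\[
\int_0^te^{-K(t-\tau)}(t-\tau)^{-\frac12}\tau^{-\frac14}\,d\tau\lesssim K^{-\frac14}.
\]
These bounds, \eqref{Phi} and Lemma \ref{le:first} give
\[
Y\le o(1)+C\big(r^{-\frac12}+K^{-\frac14}\big)Y+Ce^KY^2\qquad(r\to\infty),
\]
where $C$ depends on $\sup_{[0,T]}\|\bar z\|_\A$ but not on $K$ or $r$. Fix $K$ with $CK^{-1/4}\le1/4$. Since $Y$ is continuous and $Y(0+)=0$, we conclude that $Y=o(1)$, uniformly in $t$. In particular, for each large $r$ the solution $z_r$ stays bounded, so it is smooth on $[0,T]$. (Under the second assumption it is global in any case.) Finally, $y(T)$ and $\Phi(T)$ tend to zero in $\A$.
\end{proof}

\subsection{Analysis of small data}\label{sec:small}

\begin{Lemma}\label{le:small}
Let $\al_1,\al_2\ge1$. If $z_0$ is smooth and its norm $\delta$ in $B^{-\al_1}_{\infty,2}\times B^{-\al_2}_{\infty,2}$ is small enough, then the solution is smooth on $[0,1]$ and
\[
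\|u(t)\|_{B^{-\al_1}_{\infty,\infty}}+\|b(t)\|_{B^{-\al_2}_{\infty,\infty}}\lesssim\delta,\qquad0\le t\le1 .
\]
\end{Lemma}

\begin{proof}
By \eqref{heat}, \eqref{lac} and \eqref{KL2}, $\|Sz_0\|_{\K_1}\lesssim\delta$. Lemma \ref{le:KT} gives $\|z\|_{\K_T}\le C\delta+C\|z\|_{\K_T}^2$ for $T\le1$ within the lifespan. The left side is continuous in $T$ and tends to zero with $T$. Hence $\|z\|_{\K_T}\le2C\delta$, which also rules out blow-up up to time $1$. By Lemma \ref{le:KT} again, $\|z(t)-S(t)z_0\|_{B^{-1}_{\infty,\infty}}\lesssim\delta^2$. The claim follows from \eqref{heat} and the embeddings $B^{-1}_{\infty,\infty}\subset B^{-\al_i}_{\infty,\infty}$.
\end{proof}

\subsection{Finishing the proof}
We begin with Theorem \ref{thm:every}. Choose $L$ so that $|v\cdot\hat b_0(n)+c_0L|>1/\delta$. By Lemma \ref{le:stretch} there is $R$ such that $T=L/R<\min\{\delta,1\}$ and the solution with data $z_0+(Rw,0)$ is smooth on $[0,T]$ with $|\hat b(n,T)|>1/\delta$. By Lemma \ref{le:rem} and \eqref{phi}, $\phi=\phi_r$ has the required properties for large $r$. For the datum \eqref{seed} this argument applies to all $\al_1,\al_2>0$, and the solution is global by Subsection \ref{sec:class}.

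We turn to Theorem \ref{thm:main}. If \eqref{cond} holds for some $i$, then $B^{-\al_i}_{\infty,q}\subset B^{-\theta_i}_{\infty,q_i}$ for some $q>2$. Apply Theorem \ref{thm:every} to \eqref{seed} with $\epsilon=\delta\to0$. In view of \eqref{mode}, $X$ is an inflation space. If \eqref{cond} fails for both $i$, then $X\subset B^{-\al_1}_{\infty,2}\times B^{-\al_2}_{\infty,2}$, and Lemma \ref{le:small} excludes inflation for $s=\al_2$. \qed

\section{Proof of the result for exponents below one}\label{sec:hypo}

In this section $\al_1=\al_2=\al\in(1/2,1)$, $\beta=2\al-1$, $\theta>\max\{\beta,1-\beta\}$, $i\in\{1,2\}$ and $0\le\epsilon\le1$. The choices made in Subsection \ref{sec:stretch} and Section \ref{sec:proof} are no longer in force.

The fields we construct are independent of $x_3$, so their frequencies lie in $\Z^2\setminus\{0\}$. Let $W$ be a pair of real divergence free fields orthogonal to $e_3$, and let $Z$ be a pair of complex fields parallel to $e_3$. Since $Q(Z,\cdot)=0$, the pair $z=W+\lambda\re Z$ solves \eqref{mild} for every $\lambda\in\R$, provided that
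\begin{equation}\label{WZ}
W=SW(0)+\Bb(W,W),\qquad Z=SZ(0)+\Bb(W,Z).
\end{equation}
Initially $W$ will be a sum of shears and $Z$ a single wave. Each shear, before it dissipates, will move part of this wave down to the scale of the next one.

\subsection{Initial data}
Choose first $\gamma$, then a positive integer $m$, and then an odd positive integer $J$, so that
\begin{gather}
\max\{0,1-\theta\}<\gamma<\min\{\beta,1-\beta\},\label{gamma}\\
m(\theta-\beta)>\gamma,\qquad m(1-\beta)>2\gamma,\label{m}\\
\gamma J+(\theta-1)(m+J)>1.\label{J}
\end{gather}
The only remaining parameter is a large integer $M$, and constants are independent of it. We write $x\ll y$ if $x\lesssim M^{-c}y$ for some $c>0$. Let $L=(\log M)^2$, and note that $x\ll y$ implies $Lx\ll y$.

\medskip\noindent
{\em Wave vectors:} Let $N_0=1$ and $N_j=M^{m+j}$ for $j\ge1$. Let $d_j=e_1$ for even $j$ and $d_j=e_2$ for odd $j$. Put
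\[
k_j=N_jd_j,\qquad\xi_j=e_1+e_2+k_1+\dots+k_j,\qquad j\geq0 .
\]
Then $|\xi_j|\sim N_j$, and $\xi_j\cdot d_{j+1}\sim N_{j-1}$ for $j\ge1$.

\medskip\noindent
{\em Amplitudes:} Let $A_0=1$ and $A_j=M^\gamma N_j^\beta$ for $j\ge1$. Define
\[
W_0=(0,\epsilon\cos(x_1)e_2),\qquad W_j=\iota_i\big(A_j\cos(k_j\cdot x)\,d_{j+1}\big)\quad(j\geq1),
\]
and $W^{(j)}=W_0+\dots+W_j$. Let $Z_j=\iota_2(e^{\ii\xi_j\cdot x}e_3)$ if $i=2$ and $j$ is odd, and $Z_j=\iota_1(e^{\ii\xi_j\cdot x}e_3)$ otherwise.

\medskip
We solve \eqref{WZ} with $W(0)=W^{(J)}$ and $Z(0)=Z_J$, and we take $\lambda=N_J^\theta/M$. Since $J$ is odd, $z(0)=W_0+\iota_i\phi$ for a trigonometric polynomial $\phi$. By \eqref{m},
\begin{equation}\label{data}
\|\phi\|_{B^{-\theta}_{\infty,1}}\lesssim\sum_{j=1}^JM^\gamma N_j^{\beta-\theta}+M^{-1}\ll1 .
\end{equation}

For $\xi\in\Z^2$ let $\ell(\xi)$ be the least number of terms needed to write $\xi$ as a sum of the vectors $\pm e_1,\pm e_2,\pm k_1,\dots,\pm k_J$, repetitions being allowed. The function $\ell$ is subadditive, and $\ell(\xi)\ge|\xi|/N_J$.

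\begin{Lemma}\label{le:word}
Let $1\le j\le J+1$.
\begin{enumerate}
\item[(a)] If $|\xi|<N_j/2$, then $|\xi|\le N_{j-1}\ell(\xi)$.
\item[(b)] If $|\xi\cdot d_{j+1}|<N_{j+1}/2$, then $|\xi\cdot d_{j+1}|\le N_{j-1}\ell(\xi)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each of the listed vectors either belongs to $N_j\Z^2$ or has length at most $N_{j-1}$. So the distance from $\xi$ to $N_j\Z^2$ is at most $N_{j-1}\ell(\xi)$, and in (a) this distance equals $|\xi|$. Since $k_j\cdot d_{j+1}=0$, the $d_{j+1}$ component of each listed vector either belongs to $N_{j+1}\Z$ or has modulus at most $N_{j-1}$. This gives (b) in the same way.
\end{proof}

Errors at the scale $N_j$, $0\le j\le J$, will be measured by
\[
[F]_j=\sum_{\xi\ne0}e^{(2j+2)\ell(\xi)}\chi_j(\xi)|\hat F(\xi)|,\qquad
\chi_j(\xi)=\begin{cases}N_j/|\xi|,&|\xi|<N_{j+1}/2,\\ M,&|\xi|\ge N_{j+1}/2.\end{cases}
\]

\subsection{Analysis of the bilinear operator at one scale}\label{sec:scale}
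Fix $1\le j\le J$ and abbreviate
\[
N=N_j,\quad A=A_j,\quad\tau_j=LN^{-2\al},\quad\nu_0=\min\{\nu,\mu\},\quad\xi^\parallel=\xi\cdot d_{j+1}.
\]
By \eqref{gamma}, $\kappa:=LM^{\gamma-\min\{\beta,1-\beta\}}\ll1$. For $0\le t\le\tau_j$ define
\begin{gather*}
\psi(t,\xi)=\exp\Big(\big(2j+1-\tfrac t{\tau_j}\big)\ell(\xi)+\tfrac{\nu_0}4tN^\beta|\xi|\Big),\\
D(\xi)=\frac{\ell(\xi)}{\tau_j}+\nu_0|\xi|^{2\al},\qquad\omega(\xi)=1+M^\beta\frac{|\xi^\parallel|}{|\xi|},
\end{gather*}
and
\[
\|F\|_*=\sum_{\xi\ne0}\omega(\xi)\Big(\sup_{0\le t\le\tau_j}\psi(t,\xi)|\hat F(\xi,t)|+D(\xi)\int_0^{\tau_j}\psi(t,\xi)|\hat F(\xi,t)|\,dt\Big).
\]
The weight $\psi$ is submultiplicative in $\xi$. The factor $\omega$ penalizes the component of a planar field that crosses the shear $W_j$.

\begin{Lemma}\label{le:scale}
Let $M$ be large, and let $W$ be a pair of divergence free fields orthogonal to $e_3$. Then
\begin{gather}
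\|SF_0\|_*\lesssim\sum_{\xi\ne0}\omega(\xi) e^{(2j+1)\ell(\xi)}|\hat F_0(\xi)|\lesssim[F_0]_j,\label{lin}\\
\|\Bb(W,F)\|_*\lesssim\kappa A^{-1}\|W\|_*\|F\|_* .\label{nonlin}
\end{gather}
\end{Lemma}

\begin{proof}
We first prove that
\begin{equation}\label{symb}
\tfrac{\nu_0}4N^\beta|\xi|\le\tfrac12D(\xi),\qquad M^\beta A|\xi^\parallel|\lesssim\kappa\,\omega(\xi)D(\xi).
\end{equation}
If $|\xi|\ge N/2$, then $N^\beta|\xi|\le2|\xi|^{2\al}$. Otherwise Lemma \ref{le:word}(a) and $N_{j-1}\le N/M$ give $N^\beta|\xi|\le(L/M)\ell(\xi)/\tau_j$. This proves the first inequality. If $|\xi^\parallel|<N_{j+1}/2$, Lemma \ref{le:word}(b) gives
\[
M^\beta A|\xi^\parallel|\le LM^{\gamma+\beta-1}\ell(\xi)/\tau_j\le\kappa D(\xi).
\]
Otherwise $|\xi|\ge MN/2$, and
\[
\omega(\xi)D(\xi)\ge\nu_0M^\beta|\xi^\parallel||\xi|^\beta\gtrsim M^{\beta-\gamma}\,M^\beta A|\xi^\parallel| .
\]
This proves the second inequality.

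By \eqref{symb}, $\partial_t\log\psi-\nu_0|\xi|^{2\al}\le-D/2$. Thus $F=SF_0+\int_0^tS(t-s)G(s)\,ds$ satisfies, at each frequency,
\[
\psi(t)|\hat F(t)|\le e^{-Dt/2}\psi(0)|\hat F_0|+\int_0^te^{-D(t-s)/2}\psi(s)|\hat G(s)|\,ds .
\]
It follows that
\begin{equation}\label{duh}
\|F\|_*\le3\sum_{\xi\ne0}\omega\Big(\psi(0)|\hat F_0|+\int_0^{\tau_j}\psi|\hat G|\,dt\Big).
\end{equation}
This gives the first inequality in \eqref{lin}. The second follows from $\omega\le2\ell\chi_j$. For $|\xi|\ge N_{j+1}/2$ this bound is clear. For the other $\xi$, Lemma \ref{le:word} gives $|\xi|\le N\ell(\xi)$ and $M^\beta|\xi^\parallel|\le N\ell(\xi)$, which proves it.

Both components of $\hat W(p)$ are planar vectors orthogonal to $p$. Hence
\begin{equation}\label{null}
|\widehat{Q(W,F)}(\xi)|\lesssim\sum_{p+p'=\xi}\Gamma(p,p')|\hat W(p)||\hat F(p')|,\qquad\Gamma(p,p')=\frac{|p\times p'|}{|p|}\le|\xi| .
\end{equation}
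We also have
\[
\Gamma\le|(p')^\parallel|+|p'|\,|p^\parallel|/|p|\le|(p')^\parallel|+M^{-\beta}\omega(p)|p'| .
\]
Since $\omega(\xi)\Gamma\le\Gamma+M^\beta|\xi^\parallel|$, we deduce from \eqref{symb} that
\begin{align*}
A\,\omega(\xi)\Gamma&\le M^{\gamma-\beta}\omega(p)N^\beta|p'|+2M^\beta A\big(|p^\parallel|+|(p')^\parallel|\big)\\
&\lesssim\kappa\,\omega(p)\omega(p')\big(D(p)+D(p')\big).
\end{align*}
Insert this in \eqref{duh} with $F_0=0$ and $G=Q(W,F)$, and use $\psi(\xi)\le\psi(p)\psi(p')$. The factor carrying $D$ is integrated in time, and the other one is bounded by its supremum. This yields \eqref{nonlin}.
\end{proof}

\subsection{Analysis of $W$ and $Z$}
Let $T_J=0$ and $T_{j-1}=T_j+\tau_j$. Note that $T_0\ll1$.

\begin{Lemma}\label{le:cascade}
For large $M$, the solution of \eqref{WZ} is smooth on $[0,T_0]$. There are complex numbers $a_j$, with $a_J=1$ and $|a_{j-1}|\sim M^\gamma(N_{j-1}/N_j)|a_j|$, such that
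\begin{equation}\label{ind}
[W(T_j)-W^{(j)}]_j\ll A_j,\qquad[Z(T_j)-a_jZ_j]_j\ll|a_j|,\qquad0\le j\le J .
\end{equation}
\end{Lemma}

\begin{proof}
We use downward induction, the case $j=J$ being trivial. The number of steps is independent of $M$, so constants may deteriorate at each step. Assume \eqref{ind} for some $j\ge1$. Move the origin of time to $T_j$, use the notation of Subsection \ref{sec:scale}, and put
\[
a=a_j,\qquad g=M^\gamma N_{j-1}/N,\qquad\text{so that}\quad N_{j-1}\tau_jA=Lg .
\]

\medskip\noindent
{\em Existence on $[0,\tau_j]$.}
We have $\omega(\pm k_j)=1$, $\omega\le2M^\beta$, and $A_l\le M^{-\beta}A$ for $l<j$. Thus \eqref{lin} and \eqref{ind} give $\|SW(0)\|_*\lesssim A$. Since $[Z_j]_j\lesssim1$, they also give $\|SZ(0)\|_*\lesssim|a|$. By \eqref{nonlin} and the contraction principle, \eqref{WZ} has a solution on $[0,\tau_j]$ with
\begin{equation}\label{fix}
\begin{aligned}
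\|W\|_*&\lesssim A,&\qquad\|W-SW(0)\|_*&\lesssim\kappa A,\\
\|Z\|_*&\lesssim|a|,&\|Z-SZ(0)\|_*&\lesssim\kappa|a| .
\end{aligned}
\end{equation}
It is smooth, because $\psi\ge e^{|\xi|/N_J}$. Let $|F|_\circ=\sum e^{2j\ell(\xi)}|\hat F(\xi)|$, which is at most $\|F\|_*$ at each time. From \eqref{ind}, \eqref{fix} and $A_l\ll A$ for $l<j$, we obtain on $[0,\tau_j]$
\begin{equation}\label{circ}
|W|_\circ\lesssim A,\quad|Z|_\circ\lesssim|a|,\quad|W-SW_j|_\circ\ll A,\quad|Z-aSZ_j|_\circ\ll|a| .
\end{equation}

\medskip\noindent
{\em High frequencies.}
Let $\Pi$ be the projection on the frequencies $|\xi|<N/2$. It fixes $W^{(j-1)}$ and $Z_{j-1}$, and annihilates $W_j$ and $Z_j$. For $|\xi|\ge N/2$ we have $\psi(\tau_j,\xi)\ge e^{2j\ell(\xi)+\nu_0L/8}$. Therefore
\[
[(1-\Pi)F(\tau_j)]_{j-1}\le Me^{-\nu_0L/8}\|F\|_* .
\]
The factor on the right decays faster than any power of $M$. By \eqref{fix}, the high frequencies of $W(\tau_j)$ and $Z(\tau_j)$ contribute $\ll A_{j-1}$ and $\ll g|a|$, respectively.

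\medskip\noindent
{\em Low frequencies of $W$.}
The definition of $\chi_j$ and the bound $\Gamma\le|\xi|$ in \eqref{null} give
\begin{equation}\label{low}
\begin{split}
[\Pi S(\tau_j)F]_{j-1}&\le M^{-\gamma}g\,[F]_j,\\
[\Pi\Bb(F,F')(\tau_j)]_{j-1}&\lesssim N_{j-1}\tau_j\sup_t|F|_\circ|F'|_\circ ,
\end{split}
\end{equation}
where in the second line $F$ is planar and divergence free. Write
\[
\Pi W(\tau_j)-W^{(j-1)}=(S(\tau_j)-1)W^{(j-1)}+\Pi S(\tau_j)\big(W(0)-W^{(j)}\big)+\Pi\Bb(W,W)(\tau_j).
\]
In the norm $[\,\cdot\,]_{j-1}$, the first term is bounded by a constant times
\[
\sum_{l<j}\frac{N_{j-1}}{N_l}A_lN_l^{2\al}\tau_j\lesssim A_{j-1}N_{j-1}^{2\al}\tau_j\le LM^{-2\al}A_{j-1}\ll A_{j-1}.
\]
By \eqref{ind}, \eqref{circ} and \eqref{low}, the other two terms are $\lesssim LgA$. If $j\ge2$, then $LgA=LM^{\gamma+\beta-1}A_{j-1}\ll A_{j-1}$ by \eqref{gamma}. If $j=1$, then $LgA=LM^{2\gamma}N_1^{\beta-1}\ll1=A_0$ by \eqref{m}. This proves the first bound in \eqref{ind} for $j-1$.

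\medskip\noindent
{\em Low frequencies of $Z$.}
At the time $\tau_j$,
\begin{align*}
\Pi Z-a\Pi\Bb(SW_j,SZ_j)={}&\Pi S\big(Z(0)-aZ_j\big)+\Pi\Bb(W-SW_j,Z)\\
&+\Pi\Bb(SW_j,Z-aSZ_j).
\end{align*}
By \eqref{ind}, \eqref{circ} and \eqref{low}, the norm $[\,\cdot\,]_{j-1}$ of the right side is $\ll Lg|a|$, and hence $\ll g|a|$. To compute the main term, note that
\[
A\cos(k_j\cdot x)(d_{j+1}\cdot\n)e^{\ii\xi_j\cdot x}=\tfrac{\ii}2A(\xi_j\cdot d_{j+1})\big(e^{\ii\xi_{j-1}\cdot x}+e^{\ii(\xi_j+k_j)\cdot x}\big),
\]
and that $\Pi$ keeps only the first wave. By the definition of $Q$, a velocity shear leaves a vertical wave in the same component of the pair, while a magnetic shear sends it to the other component. This agrees with the definition of $Z_{j-1}$. So $a\Pi\Bb(SW_j,SZ_j)(\tau_j)=a_{j-1}Z_{j-1}$, where
\[
a_{j-1}=\pm\tfrac{\ii}2aA(\xi_j\cdot d_{j+1})\int_0^{\tau_j}e^{-\nu'|\xi_{j-1}|^{2\al}(\tau_j-s)}e^{-(\nu_iN^{2\al}+\nu''|\xi_j|^{2\al})s}\,ds
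\]
with $\nu',\nu''\in\{\nu,\mu\}$. Since $|\xi_{j-1}|^{2\al}\tau_j\ll1$ and $N^{2\al}\tau_j=L\geq1$, the integral is $\sim N^{-2\al}$. Thus $|a_{j-1}|\sim|a|AN_{j-1}N^{-2\al}=g|a|$, and the induction is complete.
\end{proof}

\subsection{Finishing the proof}
By Lemma \ref{le:cascade} and \eqref{J},
\begin{equation}\label{big}
\lambda|a_0|\sim M^{\gamma J-1}N_J^{\theta-1}\to\infty\qquad\text{as }M\to\infty .
\end{equation}
Lemma \ref{le:word}(a) implies $\|F\|_\A\le[F]_0$. Hence
\begin{equation}\label{limit}
W(T_0)\to W_0,\qquad Z(T_0)/a_0\to Z_0\qquad\text{in }\A .
\end{equation}
If $\al\ge3/4$, then $\beta\ge1-\beta$, and our only assumption on $\theta$ is $\theta>\beta$. For $i=1$ and $\epsilon=0$ the magnetic field vanishes identically. Corollary \ref{cor} therefore follows from \eqref{data}, \eqref{big} and \eqref{limit}, with $T=T_0$.

Now let $\epsilon>0$. Since $\al>1/2$, estimate \eqref{bil} and the contraction principle show that \eqref{WZ} is locally well posed in $\A$. By \eqref{limit}, there is $t_*>0$, independent of $M$, such that $(W,Z/a_0)(T_0+\cdot)$ exists on $[0,t_*]$ and converges in $C([0,t_*];\A)$ to the solution $(SW_0,\bar Z)$ with data $(W_0,Z_0)$. For each large $M$ the solution $z$ is thus bounded, and hence smooth, on $[0,T_0+t_*]$.

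Let $\bar h\,e_3$ be the magnetic component of $\bar Z$. Since $W_0$ depends only on $x_1$, all frequencies of $\bar h$ have second coordinate $1$. Moreover,
\[
\bar h(0)=0,\qquad\partial_t\bar h(0)=\ii\epsilon\cos(x_1)e^{\ii(x_1+x_2)} .
\]
So the coefficient $c(t)$ of $\bar h(t)$ at $n=(0,1,0)$ equals $\ii\epsilon t/2+o(t)$, and the coefficient at $-n$ is zero. Fix $0<t<\min\{t_*,\delta/2\}$ with $c(t)\ne0$. Then
\[
|e_3\cdot\hat b(n,T_0+t)|=\tfrac12\lambda|a_0|\big(|c(t)|+o(1)\big)\to\infty\qquad\text{as }M\to\infty.
\]
Together with \eqref{data}, this proves the second part of Theorem \ref{thm:hypo}. Taking $\epsilon=\delta\to0$ and using \eqref{mode}, we obtain the sufficiency in the first part.

For the necessity we use the small data argument of Yu and Zhai \cite{YZ}. Suppose that $\theta_1,\theta_2\le\beta$, and let $z$ be any smooth solution on $\T^3\times[0,T]$ with $\delta=\|z(0)\|_X$ small. Put $\sigma=\beta/(2\al)=1-1/(2\al)\in(0,1/2)$. By \eqref{heat}, $\|S(t)z(0)\|_\infty\lesssim\delta t^{-\sigma}$. By \eqref{bil}, the function $Y(t)=\sup_{s\le t}s^\sigma\|z(s)\|_\infty$ satisfies $Y\le C\delta+CY^2$. It is continuous and $Y(0)=0$, so $Y\le2C\delta$. The first bound in \eqref{ker} now gives
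\[
\|z(T)\|_{B^{-1}_{\infty,\infty}}\lesssim\delta+\int_0^T\|z\|_\infty^2\,dt\lesssim\delta,\qquad T\le1 .
\]
Thus $X$ is not an inflation space, and Theorem \ref{thm:hypo} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BGG} Y. Ban, B. Guo and M. Guo, \emph{Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD}, arXiv:2609.17192.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier-Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008), 2233--2247.

\bibitem{CGP} J.-Y. Chemin, I. Gallagher and M. Paicu, \emph{Global regularity for some classes of large solutions to the Navier-Stokes equations}, Ann. of Math. 173 (2011), 983--1012.

\bibitem{CNY} Q. Chen, Y. Nie and W. Ye, \emph{Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces}, arXiv:2404.14825.

\bibitem{CD1} A. Cheskidov and M. Dai, \emph{Norm inflation for generalized Navier-Stokes equations}, arXiv:1212.3801.

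\bibitem{CD2} A. Cheskidov and M. Dai, \emph{Norm inflation for generalized magneto-hydrodynamic system}, arXiv:1402.1897.

\bibitem{CP} M. P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data}, arXiv:2503.14699.

\bibitem{Dai} M. Dai, \emph{Instantaneous blowup and non-uniqueness of smooth solutions of MHD}, arXiv:2604.08684.

\bibitem{DQS} M. Dai, J. Qing and M. E. Schonbek, \emph{Norm inflation for incompressible magneto-hydrodynamic system in $\dot B^{-1,\infty}_\infty$}, Adv. Differential Equations 16 (2011), 725--746.

\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier-Stokes equations}, Adv. Math. 157 (2001), 22--35.

\bibitem{Luo} X. Luo, \emph{Sharp norm inflation for 3D Navier-Stokes equations in supercritical spaces}, arXiv:2504.08288.

\bibitem{Mo} H. K. Moffatt, \emph{Magnetic Field Generation in Electrically Conducting Fluids}, Cambridge University Press, 1978.

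\bibitem{Oh} T. Oh, \emph{A remark on norm inflation with general initial data for the cubic nonlinear Schr\"odinger equations in negative Sobolev spaces}, Funkcial. Ekvac. 60 (2017), 259--277.

\bibitem{Pa} S. Palasek, \emph{Arbitrary norm growth in the 3D Navier-Stokes equations}, arXiv:2509.18595.

\bibitem{TX} G. Tang and S. Xiong, \emph{Positive-regularity norm inflation for the 3D hypodissipative Navier-Stokes equations}, arXiv:2607.24635.

\bibitem{WYY} Z. Wan, W. Ye and Z. Yin, \emph{Strong ill-posedness for the MHD system in the supercritical regime: inviscid and viscous}, arXiv:2608.02330.

\bibitem{WB} B. Wang, \emph{Ill-posedness for the Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$}, Adv. Math. 268 (2015), 350--372.

\bibitem{WY} Y. Wang, \emph{Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD}, arXiv:2611.01124.

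\bibitem{Yo} T. Yoneda, \emph{Ill-posedness of the 3D-Navier-Stokes equations in a generalized Besov space near $BMO^{-1}$}, J. Funct. Anal. 258 (2010), 3376--3387.

\bibitem{YZ} X. Yu and Z. Zhai, \emph{Well-posedness for fractional Navier-Stokes equations in the largest critical spaces $\dot B^{-(2\beta-1)}_{\infty,\infty}(\R^n)$}, Math. Methods Appl. Sci. 35 (2012), 676--683.

\end{thebibliography}

\end{document}
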